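# Short proofs of the Beltiţă–Ratiu theorems on unitary orbits and symplectic leaves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beltiţă and Ratiu proved that the orbit of a finite-rank self-adjoint operator under the unitary group of one operator ideal is an embedded submanifold of any other ideal, and that it is weakly Kähler. We obtain the embedding, the local cross-section and the homogeneous structure together from one application of the inverse function theorem. Block Gaussian elimination then gives the Kähler structure. We also reprove their results on symplectic leaves in preduals of $W^*$-algebras and operator ideals. There, a one-line inequality and the Hahn–Banach theorem replace modular theory.

## 1. Statements and earlier work

Let $H$ be a complex Hilbert space. A *Banach ideal* is a nonzero two-sided ideal $\mathcal I\subseteq B(H)$ that is complete in a norm satisfying
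$$\|X\|\le\|X\|_{\mathcal I}=\|X^*\|_{\mathcal I},\qquad \|AXB\|_{\mathcal I}\le\|A\|\,\|X\|_{\mathcal I}\,\|B\|.$$
It contains all finite-rank operators. Examples are $B(H)$ and the ideal $\mathfrak S_\Phi$ of any symmetric norming function $\Phi$. The group $U_{\mathcal I}=U(H)\cap(1+\mathcal I)$ is a Banach Lie group with Lie algebra $\mathfrak u_{\mathcal I}=\{X\in\mathcal I:X^*=-X\}$.

Submanifolds are always embedded, with complemented tangent spaces. A *Lie subgroup* is a subgroup that is a submanifold.

**Theorem 1.** *Let $T=T^*$ have finite rank, let $\mathcal O=\{uTu^*:u\in U(H)\}$, and let $\mathcal I,\mathcal J$ be any Banach ideals.*

*(i) $\mathcal O$ is a real submanifold of $\mathcal J$, and its manifold structure does not depend on $\mathcal J$. The map $\pi:U_{\mathcal I}\to\mathcal O$, $u\mapsto uTu^*$, is a surjective submersion. The stabilizer $U_{\mathcal I,T}$ is a Lie subgroup, and $\pi$ induces a diffeomorphism $U_{\mathcal I}/U_{\mathcal I,T}\to\mathcal O$.*

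*(ii) $\mathcal O$ has a Kähler structure invariant under $U(H)$, hence under $U_{\mathcal I}$. Its metric defines the topology of each tangent space.*

Taking $\mathcal I=\mathfrak S_\Phi$ and $\mathcal J=\mathfrak S_\Psi$ gives the main theorem of Beltiţă and Ratiu [BR, Theorem 5.10]. Their part (ii) assumes that $\Psi^*=\Phi$ and that $U_{\mathcal I}$ is connected, and asserts only a weak Kähler structure.

Their other two main results [BR, Corollaries 2.10 and 4.6] concern the following real Banach spaces $\mathfrak b$. In each case $\mathfrak b^*$ is the Lie algebra $\mathfrak g$ of a connected group $G$, which acts on $\mathfrak b$ by conjugation.

- **(A)** $M$ is a $W^*$-algebra, $G=U(M)$, and $\mathfrak b=M_*^{\rm sa}$. The pairing is $\langle\varphi,X\rangle=-i\varphi(X)$.
- **(B)** $\mathcal I,\mathcal J$ are Banach ideals for which the trace pairing is defined and identifies $\mathcal I$ topologically with $\mathcal J^*$. Here $G$ is the identity component of $U_{\mathcal I}$, and $\mathfrak b=\mathfrak u_{\mathcal J}$. (In [BR] the ideals are also assumed reflexive.)

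The Lie–Poisson bracket on $\mathfrak b$ is $\{f_1,f_2\}(\rho)=\langle\rho,[df_1(\rho),df_2(\rho)]\rangle$. The *characteristic distribution* consists of the values of all Hamiltonian vector fields.

**Theorem 2.** *In cases (A) and (B), the stabilizer $G_\varphi$ of every $\varphi\in\mathfrak b$ is a Lie subgroup. The characteristic distribution is integrable, and its leaves are the orbits $G\cdot\varphi\cong G/G_\varphi$. Precisely:*

*(i) Each orbit is a connected, weakly immersed integral manifold. It carries an invariant weak symplectic form that induces the Poisson bracket.*

*(ii) Each orbit is maximal, in the sense that it consists of all points reachable from $\varphi$ along piecewise Hamiltonian trajectories.*

"Weakly immersed" means that the inclusion is smooth with injective differential.

### Earlier proofs

The embedding theorem is due to Andruchow and Stojanoff [AS] for $B(H)$ and to Bóna [Bo] for the trace class. The proof in [BR] builds a local cross-section from polar decompositions and proves its continuity by estimates in the ideal norm. It then uses a closed-range theorem for derivations.

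The shortest other proofs I know are those of Larotonda [L], Andruchow–Larotonda–Recht [ALR] and Andruchow–Larotonda [AL], for Hilbert–Schmidt and compact operators. They too first construct a cross-section, and then apply a separate submanifold criterion. The most general result I know is that of Beltiţă and Larotonda [BL]. It covers normal operators with finite spectrum, includes a converse, and also treats stabilizers in nonreflexive ideals.

For the Kähler structure, [BR] uses a general integrability theorem for Banach homogeneous spaces and arguments of Neeb [N]. For case (A), it reduces to faithful functionals, identifies the centralizer with the fixed algebra of the modular group, and applies Takesaki's theorem on conditional expectations.

### What is new

The contribution is the simpler proof.

- For Theorem 1(i) we write down a submanifold chart directly. The cross-section is the exponential of one of its coordinates, so it is automatically well defined and smooth. No polar decomposition, closed-range theorem or submanifold criterion is needed.
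- For Theorem 1(ii) the transition maps are visibly holomorphic, so no integrability theorem is needed.
- For Theorem 2 we use no modular theory, invariant means, ergodic theorem or theorem on algebraic subgroups.

The devices themselves have a history. The chart is the block diagonalization that physicists call the Schrieffer–Wolff transformation. Pintér, Frank, Varjas and Pályi [PFVP] use it as a chart on finite Hermitian matrices. Gauss coordinates on flag manifolds are classical; see [HH] for Hilbert flag manifolds. Constructing expectations by a Radon–Nikodym argument goes back to Umegaki [U], and our duality argument is in the spirit of Sakai's linear Radon–Nikodym theorem [S, §1.24].

## 2. Two standard facts

We use the inverse function theorem, elementary operator theory, and the following facts. Nothing is taken from [BR].

**Quotients** [Bou, Ch. III, §1.6, Proposition 11]. If $L$ is a Lie subgroup of a Banach Lie group $G$, then $G/L$ has a unique manifold structure for which $G\to G/L$ is a submersion. The action of $G$ on $G/L$ is smooth.

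**The Kirillov–Kostant–Souriau form.** Let $\varphi\in\mathfrak g^*$. The infinitesimal coadjoint action is $\langle X\cdot\varphi,Y\rangle=-\langle\varphi,[X,Y]\rangle$. Suppose $G_\varphi$ is a Lie subgroup. Its Lie algebra is then $\mathfrak g_\varphi=\{X:X\cdot\varphi=0\}$, and
$$\omega_\rho(X\cdot\rho,Y\cdot\rho)=\langle\rho,[X,Y]\rangle,\qquad \rho\in G\cdot\varphi,\tag{1}$$
is an invariant weak symplectic form on $G/G_\varphi$.

Indeed, the right side has radical $\mathfrak g_\rho$, so $\omega$ is well defined and weakly nondegenerate. Its pullback to $G$ is $-d\theta$, where $\theta$ is the left-invariant one-form with $\theta_1=\varphi$. Hence $\omega$ is smooth and closed.

## 3. Proof of Theorem 1

Write $T=\sum_{j=1}^n\lambda_jE_j$, where $\lambda_1<\dots<\lambda_n$ are the eigenvalues and the spectral projections $E_j$ sum to $1$. Regard operators as block matrices, with $X_{jk}=E_jXE_k$.

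Let $P$ be the finite-rank projection onto the range of $T$. If $X$ has zero diagonal blocks, then $X=PX+(1-P)XP$. So $X$ lies in every Banach ideal $\mathcal I$, and
$$\|X\|\le\|X\|_{\mathcal I}\le2\|P\|_{\mathcal I}\|X\|.\tag{2}$$
Thus the skew-adjoint operators with zero diagonal blocks form the same real Banach space $\mathfrak m$ in every ideal, up to equivalence of norms.

### (i) The embedding

We have $\mathcal J^{\rm sa}=i\mathfrak m\oplus\mathfrak d$, where $\mathfrak d$ consists of the block diagonal elements of $\mathcal J^{\rm sa}$. Consider the smooth map
$$F:\mathfrak m\times\mathfrak d\to\mathcal J^{\rm sa},\qquad F(K,D)=e^K(T+D)e^{-K}.$$
Its differential at the origin is $(K,D)\mapsto[K,T]+D$. This is an isomorphism, since $[K,T]_{jk}=(\lambda_k-\lambda_j)K_{jk}$. So $F$ maps a product $A\times B$ of open neighbourhoods of $0$ diffeomorphically onto an open neighbourhood $W$ of $T$. We may assume that $\|D\|<|\lambda_k-\lambda_j|$ for all $D\in B$ and $j\ne k$.

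Suppose $(K,D)\in A\times B$ and $F(K,D)\in\mathcal O$. Then $T+D$ has the same spectrum as $T$, so the spectrum of each self-adjoint block $D_{jj}$ lies in $\{\lambda_k-\lambda_j:1\le k\le n\}$. The bound on $\|D\|$ forces $D=0$. Therefore
$$\mathcal O\cap W=F(A\times\{0\}).$$

This says that $F^{-1}$ is a submanifold chart at $T$. The same argument applies at every point of $\mathcal O$. So $\mathcal O$ is a submanifold of $\mathcal J^{\rm sa}$, and hence of $\mathcal J=\mathcal J^{\rm sa}\oplus i\mathcal J^{\rm sa}$. Its local parametrizations $K\mapsto e^KTe^{-K}$ do not depend on $\mathcal J$.

By (2), the inclusion $\mathfrak m\subseteq\mathfrak u_{\mathcal I}$ is bounded. Thus
$$F(K,0)\longmapsto e^K\in U_{\mathcal I}$$
is a smooth local section of the smooth map $\pi$. So $\pi$ is a submersion at $1$, and everywhere by equivariance. Applying this at each point of $\mathcal O$ shows that all $U_{\mathcal I}$-orbits in $\mathcal O$ are open. Since $U(H)$ is connected, so is $\mathcal O$, and therefore $\pi$ is onto.

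The stabilizer is a fibre of a submersion, hence a Lie subgroup. By uniqueness of the quotient structure, $U_{\mathcal I}/U_{\mathcal I,T}\to\mathcal O$ is a diffeomorphism. ∎

### (ii) The Kähler structure

*Complex charts.* Write $B(H)=\mathfrak n\oplus\mathfrak p$, where $\mathfrak n$ is the algebra of strictly lower triangular block matrices and $\mathfrak p$ is the algebra of upper triangular ones. Let $\mathfrak p^\times$ be the group of invertible elements of the algebra $\mathfrak p$.

The groups $1+\mathfrak n$ and $\mathfrak p^\times$ meet only in $1$, so $(Z,b)\mapsto(1+Z)b$ is injective on $\mathfrak n\times\mathfrak p^\times$. Its differential
$$(Z',b')\mapsto(1+Z)\big((1+Z)^{-1}Z'+b'b^{-1}\big)b$$
is invertible everywhere. So its image $\Omega$ is open in $B(H)$, and
$$z:\Omega\to\mathfrak n,\qquad z\big((1+Z)b\big)=Z,$$
is holomorphic. Both $\Omega$ and $z$ are invariant under right multiplication by $\mathfrak p^\times$, and $dz_1$ is the projection onto $\mathfrak n$ along $\mathfrak p$.

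Unitaries commuting with $T$ lie in $\mathfrak p^\times$. Hence, by (i) with $\mathcal I=B(H)$,
$$\zeta(uTu^*)=z(u),\qquad u\in U(H)\cap\Omega,$$
defines a smooth map near $T$ in $\mathcal O$. Each tangent vector at $T$ equals $[Z-Z^*,T]$ for a unique $Z\in\mathfrak n$, and $d\zeta_T$ sends it to $Z$. So $\zeta$ restricts to a chart at $T$.

The translated charts $R\mapsto\zeta(vRv^*)$, for $v\in U(H)$, cover $\mathcal O$. If $u=(1+Z)b$ and $vu\in\Omega$, then $z(vu)=z(v(1+Z))$. So every transition map has the form
$$Z\mapsto z\big(v(1+Z)\big)$$
for some unitary $v$, and is holomorphic. This atlas gives $\mathcal O$ a $U(H)$-invariant complex structure.

*The metric.* Apply (1) to $G=U(H)$ and the functional $X\mapsto-i\operatorname{Tr}(TX)$, which has the same stabilizer as $T$. By (i), this gives an invariant closed two-form $\omega$ on $\mathcal O$. For $Z,Z'\in\mathfrak n$, put $K=Z-Z^*$ and $K'=Z'-Z'^*$. Then
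$$\omega_T([K,T],[K',T])=-i\sum_{j\ne k}(\lambda_j-\lambda_k)\operatorname{Tr}(K_{jk}K'_{kj})=2\operatorname{Im}h(Z,Z'),$$
where
$$h(Z,Z')=\sum_{j>k}(\lambda_j-\lambda_k)\operatorname{Tr}\big((Z_{jk})^*Z'_{jk}\big).$$
The coefficients are positive, so $h$ is a Hermitian inner product on $\mathfrak n$. By (2) for the Hilbert–Schmidt ideal, it defines the topology of $\mathfrak n$. By invariance, the closed form $\omega$ is everywhere the imaginary part of such a Hermitian metric. Thus $\mathcal O$ is Kähler. ∎

## 4. Proof of Theorem 2

The essential point is that $\mathfrak g_\varphi$ is complemented in $\mathfrak g$.

### The complement in case (A)

Let
$$N=\{a\in M:\varphi(ax)=\varphi(xa)\text{ for all }x\in M\}.$$
This is a $W^*$-subalgebra whose skew-adjoint part is $\mathfrak g_\varphi$. It suffices to find a bounded projection of $M$ onto $N$, since we can follow it by $y\mapsto(y-y^*)/2$.

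We use the Jordan decomposition [S, §1.14]: there are unique positive normal functionals $\varphi_\pm$ with orthogonal supports such that $\varphi=\varphi_+-\varphi_-$. Put $\psi=\varphi_++\varphi_-$, let $p$ be its support, and let $q=1-p$.

Conjugation by a unitary of $N$ fixes $\varphi$. By uniqueness it fixes $\varphi_\pm$, hence also $\psi$ and $p$. Since these unitaries span $N$,
$$\psi(ax)=\psi(xa),\qquad ap=pa\qquad(a\in N,\ x\in M).$$
Also $qMq\subseteq N$, because $\varphi(qx)=\varphi(xq)=0$ for all $x$. Thus $N=N_0\oplus qMq$, where $N_0=pNp$ is a $W^*$-algebra on which $\psi$ is faithful.

For $a\in N_0$, define $f_a\in(N_0)_*$ by $f_a(c)=\psi(ca)$, and write the polar decomposition $a=v|a|$ in $N_0$. The functional $y\mapsto\psi(y|a|)=\psi(|a|^{1/2}y|a|^{1/2})$ is positive on $M$, so its norm is $\psi(|a|)$. Hence, for every $x\in M$,
$$|\psi(xa)|=\big|\psi(xv|a|)\big|\le\|x\|\,\psi(|a|)=\|x\|\,f_a(v^*)\le\|x\|\,\|f_a\|.$$

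So $f_a\mapsto\psi(xa)$ is a well-defined linear functional of norm at most $\|x\|$ on a subspace of $(N_0)_*$. By Hahn–Banach it is given by an element $Q(x)\in N_0$:
$$\|Q(x)\|\le\|x\|,\qquad \psi(Q(x)a)=\psi(xa)\quad(a\in N_0).$$
Faithfulness of $\psi$ on $N_0$ makes $Q(x)$ unique. It follows that $Q$ is linear, fixes $N_0$, and vanishes on $qMq$. The required projection is $x\mapsto Q(x)+qxq$.

### The complement in case (B)

No nonzero element of $\mathcal I=\mathcal J^*$ annihilates all finite-rank operators, so these are dense in $\mathcal J$. Thus $\varphi\in\mathfrak u_{\mathcal J}$ is a compact skew-adjoint operator. Let $E_j$ be the projections onto its eigenspaces, including its kernel. The strongly convergent sum
$$Q(X)=\sum_jE_jXE_j$$
projects $B(H)$ onto the commutant of $\varphi$ and preserves adjoints.

Let $X\in\mathcal I$. The $m$-th partial sum is the average of $SXS$ over all $S=\pm E_1\pm\dots\pm E_m$, so its $\mathcal I$-norm is at most $\|X\|_{\mathcal I}$. By Banach–Alaoglu, the partial sums have a weak-$*$ cluster point in $\mathcal I$ of norm at most $C\|X\|_{\mathcal I}$, where $C$ depends only on the isomorphism $\mathcal I\cong\mathcal J^*$. Testing against rank-one operators shows that this cluster point is $Q(X)$. So $Q$ restricts to a bounded projection of $\mathfrak g$ onto $\mathfrak g_\varphi$.

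### From the complement to the leaves

The rest is the standard orbit argument. For (i) and (ii), [BR] quotes [OR, Theorems 7.3 and 7.4]; we include the proof.

Let $A_X$ be the operator $\rho\mapsto X\cdot\rho$ on $\mathfrak b$. Then
$$e^X\cdot\varphi-\varphi=\Big(1+\frac{A_X}{2!}+\frac{A_X^2}{3!}+\cdots\Big)(X\cdot\varphi),$$
and the operator in parentheses is invertible for small $X$. So, in the exponential chart near $1$, the group $G_\varphi$ coincides with the complemented subspace $\mathfrak g_\varphi$. It is therefore a Lie subgroup.

(i) The Hamiltonian vector field of $f$ is $\xi_f(\rho)=df(\rho)\cdot\rho$. Since $f$ may be linear, the characteristic subspace at $\rho$ is $\mathfrak g\cdot\rho$.

The orbit map $G/G_\varphi\to\mathfrak b$ is smooth and injective. Its differential at the base point, $X+\mathfrak g_\varphi\mapsto X\cdot\varphi$, is injective with range $\mathfrak g\cdot\varphi$. By equivariance, the orbit is a weakly immersed integral manifold, and it is connected because $G$ is. The form (1) satisfies $\omega(\xi_{f_1},\xi_{f_2})=\{f_1,f_2\}$.

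(ii) Let $\rho(t)$ be a trajectory of $\xi_f$. The linear equation $g'=df(\rho(t))\,g$ with $g(0)=1$ has a solution in $G$, and $g(t)^{-1}\cdot\rho(t)$ has derivative zero. So trajectories stay in one orbit. Conversely, $G$ is generated by exponentials, and $t\mapsto e^{tX}\cdot\rho$ is a trajectory of the linear Hamiltonian $\langle\,\cdot\,,X\rangle$. So every point of the orbit is reachable. ∎
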